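\documentclass[fleqn,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}[1]{\noindent\underline{Proof of #1.}\\}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medskip}

\title{Stationary solutions to discrete velocity Boltzmann equations in the plane: general models and inflows of finite mass.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\\
Stationary mild solutions are constructed for every coplanar discrete velocity Boltzmann model with non-zero velocities, in any bounded Lipschitz domain and for any inflow of finite mass. This removes four hypotheses from a theorem of Arkeryd and Nouri: the absence of colinear interacting velocities, the entropy bound on the data, the convexity of the domain and the normality of the model. Bounded data give bounded solutions. With a zero velocity, existence can fail. The key property is strong $L^1$ compactness of a sequence of approximations. Concentrations are excluded by a mass and momentum balance on the characteristics of high density, and oscillations by a translation estimate averaged over many scales.
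\footnotetext[1]{2020 Mathematics Subject Classification; 35Q20, 82C40.}
\footnotetext[2]{Key words; stationary Boltzmann equation, discrete coplanar velocities, colinear velocities, strong compactness.}

\section{Introduction.}

In a discrete velocity model of the Boltzmann equation, the particles move with finitely many velocities and change between them in binary collisions. This paper concerns coplanar models, with distinct velocities $v_1,\dots,v_p\in\R^2$. For densities $f=(f_i)_{1\leq i\leq p}$, the collision operator is $Q_i(f)=Q_i^+(f)-Q_i^-(f)$, where
\begin{align*}
Q_i^+(f)=\sum_{j,l,m}\Gamma_{ij}^{lm}f_lf_m,\qquad Q_i^-(f)=f_i\nu_i(f),\qquad \nu_i(f)=\sum_{j,l,m}\Gamma_{ij}^{lm}f_j .
\end{align*}
As usual $\Gamma_{ij}^{lm}=\Gamma_{ji}^{lm}=\Gamma_{lm}^{ij}\geq0$, and $\Gamma_{ij}^{lm}>0$ only if
\begin{align}\label{cons}
v_i+v_j=v_l+v_m,\qquad |v_i|^2+|v_j|^2=|v_l|^2+|v_m|^2 .
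\end{align}
The terms with $\{i,j\}=\{l,m\}$ cancel in $Q_i$, and their coefficients are taken to be zero. A quadruple $\omega=(i,j;l,m)$ with $\Gamma_{ij}^{lm}>0$ is called a collision, and $v_i$, $v_j$ are then said to interact. The collision is head-on if $v_i+v_j=0$. A vector $\psi\in\R^p$ is a collision invariant if $\psi_i+\psi_j=\psi_l+\psi_m$ for all collisions. The model is normal if mass, momentum and energy span the collision invariants.

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, with inward normal $n$ and arc length $\sigma$ on its boundary. For $v_i\neq0$, set
\begin{align*}
&\partial\Omega_i^\pm=\{Z\in\partial\Omega\,;\ \pm v_i\cdot n(Z)>0\},\qquad d\gamma_i=|v_i\cdot n|\,d\sigma,\\
&s_i^\pm(z)=\inf\{s>0\,;\ z\mp sv_i\notin\Omega\},\qquad z_i^\pm(z)=z\mp s_i^\pm(z)v_i .
\end{align*}
The $i$-characteristic through $z\in\Omega$ is the segment from its ingoing point $z_i^+(z)$ to its outgoing point $z_i^-(z)$. The following norm controls both the $L^1$ norm and the boundary flows,
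\begin{align*}
\|u\|_i=\int_{\partial\Omega_i^+}\ \operatorname*{ess\,sup}_{0<s<s_i^-(Z)}|u(Z+sv_i)|\,d\gamma_i(Z).
\end{align*}
The problem to be solved is
\begin{align}\label{bvp}
v_i\cdot\nabla f_i=Q_i(f)\ \text{ in }\Omega,\qquad f_i=f_{bi}\ \text{ on }\partial\Omega_i^+,\qquad 1\leq i\leq p.
\end{align}
A mild solution is a non-negative $f\in(L^1(\Omega))^p$ such that, for each $i$, $Q_i^\pm(f)$ are integrable along almost every $i$-characteristic and
\begin{align}\label{mild}
f_i(z)=f_{bi}(z_i^+(z))+\int_{-s_i^+(z)}^0Q_i(f)(z+sv_i)\,ds,\qquad\text{a.a. }z\in\Omega .
\end{align}
The right-hand side also defines the values of $f_i$ on $\partial\Omega_i^-$. The densities of entropy and entropy dissipation are given by
\begin{align*}
H(x)=x\ln x-x+1,\qquad D(f)=\sum_{i,j,l,m}\Gamma_{ij}^{lm}(f_lf_m-f_if_j)\ln\frac{f_lf_m}{f_if_j},
\end{align*}
where $(a-b)\ln\frac ab$ is extended to $a,b\geq0$ by lower semicontinuity. The following theorem is proven.

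\begin{theorem}\label{main}
Consider any coplanar model with $v_i\neq0$, $1\leq i\leq p$, and non-negative ingoing values with
\begin{align*}
M:=\sum_i\int_{\partial\Omega_i^+}f_{bi}\,d\gamma_i<+\infty .
\end{align*}
Then \eqref{bvp} has a mild solution $f$ with $\sum_i\|f_i\|_i\leq c(M+M^2)$, where $c$ does not depend on $f_b$. For every collision invariant $\psi$, it satisfies
\begin{align}\label{laws}
\sum_i\psi_i\Big(\int_\Omega f_i\,v_i\cdot\nabla\varphi\,dz+\int_{\partial\Omega}\varphi f_i\,v_i\cdot n\,d\sigma\Big)=0,\qquad\varphi\in C^1(\R^2).
\end{align}
This solution has the following further properties.
\begin{itemize}
\item[(i)] If $H(f_{bi})\in L^1(\partial\Omega_i^+,\gamma_i)$ for all $i$, then $H(f_i)$ and $Q_i^\pm(f)$ belong to $L^1(\Omega)$, and
\begin{align}\label{Hthm}
\sum_i\int_{\partial\Omega_i^-}H(f_i)\,d\gamma_i+\frac14\int_\Omega D(f)\,dz\leq\sum_i\int_{\partial\Omega_i^+}H(f_{bi})\,d\gamma_i .
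\end{align}
\item[(ii)] If $f_b$ is bounded, then $f$ is bounded.
\item[(iii)] If $\Omega$ is convex and the functions $f_{bi}\circ z_i^+$ are bounded and continuous in $\Omega$, then $f$ is continuous in $\Omega$ and \eqref{mild} holds at every point.
\end{itemize}
\end{theorem}

The one remaining condition on the model cannot be dropped. For a zero velocity $v_i$ there is no boundary value, and \eqref{mild} is replaced by $Q_i(f)=0$ a.e.

\begin{proposition}\label{rest}
Let the ingoing values be $1$ for the velocities $(1,0)$ and $(0,1)$, and $0$ for the others. Let all non-trivial collisions allowed by \eqref{cons} have positive coefficients. For the velocity set $\{0,1\}^2$ there is no mild solution. For the velocity set $\{-1,0,1\}^2$ there is no mild solution satisfying \eqref{laws}.
\end{proposition}

The earlier theory, mostly in one space dimension, is surveyed in \cite{PI}. In the plane, Cercignani, Illner and Shinbrot \cite{CIS} obtained continuous solutions of the four-velocity Broadwell model in a rectangle, and Arkeryd and Nouri \cite{AN2} solved that model for data of finite mass and entropy. Further results for particular models are listed in the introduction of \cite{SA}. General classes of models were treated by Arkeryd and Nouri, first for pairwise non-colinear velocities in a half-plane \cite{AN1}, and then in \cite{AN3}, which is the closest earlier work. There the model is normal and has no colinear interacting velocities, the domain is strictly convex and $C^2$, and the inflows of mass and entropy are finite. The solution has finite mass and entropy dissipation.

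Theorem \ref{main} contains that result, and adds the finiteness of the entropy and the properties (ii) and (iii) to it. The condition on the velocities in \cite{AN3} is generic, but it rules out all head-on collisions, hence the usual symmetric models. A translation of the velocities does not help with these, since it changes the stationary problem. Theorem \ref{main} covers for instance the Broadwell model, the hexagonal model and all models on finite subsets of $(\mathbb Z+\frac12)^2$. Uniqueness is not addressed. The proof uses two space dimensions in an essential way, and the problem for $\Omega\subset\R^3$ is left open.

There are two difficulties. The first is that $f_if_j$ is not weakly continuous when $v_i$ and $v_j$ are colinear, so that the weak limit procedure of \cite{AN3} has to be replaced by a strong one. Integrating the gain term along characteristics does not give compactness, because of resonances of the type studied by Tartar \cite{T}: the mean of $\cos kx\,\cos ky$ along a line $x+y=\text{const}$ is $\frac12\cos k(x+y)$. It is shown below that a collision passes on no more oscillation than it removes, although at a different scale. The change of scale disappears in a logarithmic average of translations. Such averages were used as a compactness criterion for continuity equations by Ben Belgacem and Jabin \cite{BJ}.

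The second difficulty is to exclude concentrations with no entropy bound, and with no uniform bound on the integrated collision frequency. As in \cite{AN2} and \cite{AN3}, the characteristics are split according to the size of the densities on them. The new point is that the particles on the characteristics of high density nearly form a closed system, to which the a priori estimates apply a second time. Those estimates start from the bound on line integrals in \cite{AN3} and from Bony's interaction estimate \cite{Bo}, in the determinant form due to Serre \cite{Se}.

Section \ref{S2} introduces the approximations, and Section \ref{S3} proves their compactness. The limit is taken in Section \ref{S4}. Section \ref{S5} treats bounded data and zero velocities.

\section{Approximations.}\label{S2}

Except in the proof of Proposition \ref{rest}, all velocities are non-zero. Write $i\parallel j$ if $\det(v_i,v_j)=0$, $a\wedge b=\min(a,b)$ and $\Gamma=\max\Gamma_{ij}^{lm}$. Functions on $\Omega$, including $s_i^\pm$, are continued by zero. Constants $c$ depend only on the model and on $\Omega$. Constants $c_M$ may also depend on $M$, and constants $c_b$ on $f_b$.

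By the area formula, almost every line parallel to $v_i$ meets $\partial\Omega$ at finitely many points and crosses it transversally there. Moreover, $\gamma_i$ corresponds to Lebesgue measure in the variable $\det(v_i,z)$ which labels these lines. Hence
\begin{align}\label{fubini}
\int_\Omega u\,dz=\int_{\partial\Omega_i^+}\int_0^{s_i^-(Z)}u(Z+sv_i)\,ds\,d\gamma_i(Z).
\end{align}
Let $u$ be bounded, and absolutely continuous along almost all $i$-characteristics with derivative in $L^1(\Omega)$. Then the distribution $v_i\cdot\nabla u$ on $\R^2$ is the sum of that derivative and the boundary measure $u\,v_i\cdot n\,d\sigma$. We also use the slicing theorem \cite[Section 3.11]{AFP}: if $u\in L^1(\R^2)$ and $v_i\cdot\nabla u$ is a finite measure, then its total mass is the integral of the variations of $u$ on the lines parallel to $v_i$. For $u$ vanishing outside $\Omega$, it follows that
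\begin{align}\label{norms}
\|u\|_{L^1}\leq c\|u\|_i,\qquad\|u\|_i\leq|v_i\cdot\nabla u|(\R^2),\qquad|v_j|\,\|u\|_i=|v_i|\,\|u\|_j\ \text{ if }i\parallel j.
\end{align}
Adding the suprema over the $i$-characteristics on each line, $|u|$ is bounded by a function of $\det(v_i,z)$ with integral $\|u\|_i$. So for functions $u$, $w$ on $\Omega$ and $i\nparallel j$,
\begin{align}\label{product}
\int_\R|w(z+sv_i)|\,ds\leq c\|w\|_j\ \text{ for a.a. }z,\qquad\int_\Omega|uw|\,dz\leq c\|u\|_i\|w\|_j .
\end{align}

\begin{lemma}\label{structure}
(a) The four velocities of a collision are distinct, and no three of them are colinear.\\
(b) For a collision $(i,j;l,m)$, the number $|v_l|^4+|v_m|^4-|v_i|^4-|v_j|^4$ is zero if the collision is head-on. It is negative if $i\parallel j$ and the collision is not head-on.\\
(c) It holds that $Q_i(f)=\mathcal Q_i(f,f)$, where
\begin{align*}
\mathcal Q_i(U,V)=\sum_{l,m}A^i_{lm}U_lV_m-\sum_jB_{ij}U_iV_j
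\end{align*}
has non-negative coefficients with
\begin{align}\label{AB}
A^i_{lm}=0\ \text{ if }m\parallel i,\qquad\sum_iA^i_{lm}=B_{lm}=B_{ml}.
\end{align}
\end{lemma}
\pf{Lemma \ref{structure}}
By \eqref{cons}, $v_i,v_j=u\pm w$ and $v_l,v_m=u\pm w'$, with $|w|=|w'|$ and $w'\neq\pm w$. These are four distinct points on a circle, which proves (a). The number in (b) equals $8\big((u\cdot w')^2-(u\cdot w)^2\big)$. It vanishes for $u=0$. If $u\neq0$ and $i\parallel j$, then $w$ is parallel to $u$ and $w'$ is not, so it is negative.

For a collision $(i,j;l,m)$, let $\pi_{ij}^{lm}=0$ if $i\parallel m$ or $j\parallel l$, let $\pi_{ij}^{lm}=2$ if $i\parallel l$ or $j\parallel m$, and let $\pi_{ij}^{lm}=1$ otherwise. By (a), the first two cases exclude each other. Exchanging $l$ with $m$, or $i$ with $j$, changes $\pi$ into $2-\pi$. So (c) holds with $A^i_{lm}=\sum_j\pi_{ij}^{lm}\Gamma_{ij}^{lm}$ and $B_{ij}=\sum_{l,m}\Gamma_{ij}^{lm}$.
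\cqfd

The next lemma bounds the solution of a damped equation while keeping the whole damping term available for cancellations.

\begin{lemma}\label{ode}
Let $w$ have bounded variation on $]0,T[$, let $\nu\geq0$ be bounded, and let $G$ be the measure $w'+\nu w$. Then
\begin{align*}
e^{-\int_0^T\nu}\operatorname*{ess\,sup}|w|+\int_0^T\nu|w|\,ds\leq|w(0^+)|+|G|(]0,T[).
\end{align*}
\end{lemma}
\pf{Lemma \ref{ode}}
Set $N(s)=\int_0^s\nu$ and $Y(s)=e^{-N(s)}\big(|w(0^+)|+\int_{]0,s]}e^Nd|G|\big)$. Then $|w|\leq Y$ a.e. and $Y'+\nu Y=|G|$. So the right-hand side equals $Y(T^-)+\int_0^T\nu Y$. Since $e^NY$ is non-decreasing, $Y(T^-)\geq e^{-N(T)}\sup Y$.
\cqfd

The first approximation uses a truncation and a convolution, following \cite{AN1}, with the convolution placed according to Lemma \ref{structure}(c). Let $\mu_\alpha$ be an even, smooth probability density supported in $\{|z|\leq\alpha\}$.

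\begin{lemma}\label{mollified}
For $\alpha>0$ and $k\in\N^*$, there is a solution $F=F^{\alpha,k}$, with $0\leq F_i\leq ck^2$, to
\begin{align*}
v_i\cdot\nabla F_i=\mathcal Q_i\big(F\wedge k,\ \mu_\alpha*(F\wedge k)\big)\ \text{ in }\Omega,\qquad F_i=f_{bi}\wedge k\ \text{ on }\partial\Omega_i^+ .
\end{align*}
\end{lemma}
\pf{Lemma \ref{mollified}}
For $V\in\mathcal K:=C(\bar\Omega;[0,k]^p)$, consider
\begin{align}\label{frozen}
v_i\cdot\nabla F_i=\mathcal Q_i(F\wedge k,V),\qquad F_i=f_{bi}\wedge k\ \text{ on }\partial\Omega_i^+ .
\end{align}
Start from $F=0$ and iterate, taking the gain term from the previous iterate. Each step solves scalar equations $y'=g-b\,(y\wedge k)$ along the characteristics, with $g,b\geq0$. Their solutions are non-negative and increase with $g$. So the iterates increase, stay below $ck^2$, and converge to a solution of \eqref{frozen}.

Let $F$, $F'$ be non-negative solutions for $V$, $V'$. Set $w=F-F'$ and write $F_i\wedge k-F_i'\wedge k=\vartheta_iw_i$, with $0\leq\vartheta_i\leq1$. With $\tilde\nu_i=\vartheta_i\sum_jB_{ij}V_j\leq ck$,
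\begin{align*}
v_i\cdot\nabla w_i+\tilde\nu_iw_i=\sum_{l,m}A^i_{lm}\vartheta_lw_lV_m+\mathcal Q_i(F'\wedge k,V-V').
\end{align*}
By \eqref{AB}, the absolute values of the first terms on the right add up to at most $\sum_l\tilde\nu_l|w_l|$. Apply Lemma \ref{ode} on each characteristic, integrate with \eqref{fubini} and sum over $i$. This gives $\sum_i\|w_i\|_i\leq cke^{ck}\|V-V'\|_{L^\infty}$. Hence $V\mapsto\mu_\alpha*(F\wedge k)$ is a well-defined continuous map of $\mathcal K$ into itself. Its range is equicontinuous, so it has a fixed point by Schauder's theorem.
\cqfd

\section{On strong compactness of the approximations.}\label{S3}

Proposition \ref{oscillations} excludes oscillations, and is first used to remove the convolution. Lemma \ref{apriori} contains the a priori estimates, and Proposition \ref{tails} excludes concentrations. The two propositions are combined in Lemma \ref{compact}.

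For $\lambda,\Lambda\geq1$ and $0\leq\epsilon\leq1$, let $\mathcal A(\lambda,\Lambda,\epsilon)$ be the set of $u=(u_i)$ with the following properties. Each $u_i$ takes values in $[0,\Lambda]$ and is absolutely continuous along almost all $i$-characteristics. For some even probability measure $\mu$ on $\R^2$, possibly the Dirac mass, and with $U=u\wedge\lambda$, $V=\mu*U$,
\begin{align}\label{approx}
\sum_i\Big(\int_\Omega|v_i\cdot\nabla u_i-\mathcal Q_i(U,V)|\,dz+\int_{\partial\Omega_i^+}|u_i-f_{bi}\wedge\lambda|\,d\gamma_i\Big)\leq\epsilon .
\end{align}

\begin{proposition}\label{oscillations}
Let $\mathcal F$ be a bounded, uniformly integrable sequence in $(L^1(\Omega))^p$. Assume that for every $\epsilon\in\,]0,1]$ there are $\lambda$, $\Lambda$ such that, for all but finitely many terms $F$ of $\mathcal F$, some $u\in\mathcal A(\lambda,\Lambda,\epsilon)$ satisfies $u\leq F$ and $\|F-u\|_{L^1}\leq\epsilon$. Then $\mathcal F$ is relatively compact in $(L^1(\Omega))^p$.
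\end{proposition}
\pf{Proposition \ref{oscillations}}
Fix $\epsilon$, $\lambda$, $\Lambda$, and consider one of the functions $u$. Choose unit vectors $\xi_i\perp v_i$, with $\xi_i=\xi_j$ if $i\parallel j$. Set
\begin{align*}
\delta_hP=P(\cdot+h)-P,\qquad\delta_i^t=\delta_{t\xi_i},\qquad I_iP(z)=\int_{-s_i^+(z)}^0P(z+sv_i)\,ds .
\end{align*}
In this proof, $o(1)$ tends to zero with $t$, uniformly on $\mathcal A(\lambda,\Lambda,\epsilon)$.

\medskip\noindent\underline{Step I. Translations of the collision term.}\\
The measures $v_j\cdot\nabla u_j$, $v_j\cdot\nabla U_j$ and $v_j\cdot\nabla V_j$ on $\R^2$ have mass at most $c(\lambda^2+\Lambda)$. Hence
\begin{align}\label{along}
\|\delta_{sv_j}u_j\|_{L^1(\R^2)}+\|\delta_{sv_j}U_j\|_{L^1(\R^2)}+\|\delta_{sv_j}V_j\|_{L^1(\R^2)}\leq c(\lambda^2+\Lambda)|s|.
\end{align}
The operator $I_i$ is bounded on $L^1(\Omega)$. For $P$ bounded on $\R^2$, its definition gives
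\begin{align}\label{commute}
|\delta_hI_iP-I_i\delta_hP|\leq\|P\|_{L^\infty}|\delta_hs_i^+|,\qquad|I_i\delta_{sv_i}P|\leq2|s|\,\|P\|_{L^\infty},
\end{align}
and $\delta_hs_i^+\to0$ in $L^1$ as $h\to0$. For $m\nparallel i$ and any $l$, set
\begin{align*}
\theta=\theta^i_{lm}=\frac{v_m\cdot\xi_l}{v_m\cdot\xi_i},\qquad h'=\frac{t\,v_m}{v_m\cdot\xi_i}.
\end{align*}
The vectors $h'-t\xi_i$, $h'$ and $h'-\theta t\xi_l$ are $O(t)$, and are parallel to $v_i$, $v_m$ and $v_l$ respectively. By \eqref{commute}, $\delta_i^tI_i(U_lV_m)$ differs from $I_i\delta_{h'}(U_lV_m)$ by $o(1)$ in $L^1(\Omega)$. By \eqref{along}, $\delta_{h'}V_m$ and $\delta_{h'}U_l-\delta_l^{\theta t}U_l$ are $o(1)$ in $L^1$. Therefore
\begin{align}\label{slide}
\big\|\delta_i^tI_i(U_lV_m)-I_i\big(V_m\,\delta_l^{\theta t}U_l\big)\big\|_{L^1(\Omega)}=o(1),\qquad m\nparallel i .
\end{align}
Notice that $\theta=1$ if $l=i$, and that $\theta=0$ exactly when $l\parallel m$. By \eqref{AB}, formula \eqref{slide} covers all terms of $\mathcal Q_i$ except the loss terms with $j\parallel i$. For these,
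\begin{align*}
\delta_i^t(U_iV_j)=\bar V_j\,\delta_i^tU_i+\bar U_i\,\delta_j^tV_j,\qquad\text{where }\bar U_i=U_i+\tfrac12\delta_i^tU_i,\quad\bar V_j=\mu*\bar U_j .
\end{align*}
Write $\delta_i^tU_i=\vartheta_i\delta_i^tu_i$ with $0\leq\vartheta_i\leq1$, and define
\begin{align*}
&\tilde\nu_i=\vartheta_i\Big(\sum_{j\nparallel i}B_{ij}V_j+\sum_{j\parallel i}B_{ij}\bar V_j\Big),\\
&G_i=\sum_l\sum_{m\nparallel i}A^i_{lm}V_m\,\delta_l^{\theta^i_{lm}t}U_l-\sum_{j\parallel i}B_{ij}\bar U_i\,\delta_j^tV_j .
\end{align*}
It has been shown that
\begin{align}\label{translated}
\big\|\delta_i^tI_i\mathcal Q_i(U,V)-I_i(G_i-\tilde\nu_i\delta_i^tu_i)\big\|_{L^1(\Omega)}=o(1).
\end{align}
Since $\mu$ is even and $|(\Omega-t\xi_j)\setminus\Omega|=o(1)$,
\begin{align*}
\int_\Omega\bar U_i|\delta_j^tV_j|\,dz\leq\int_{\R^2}\bar V_i|\delta_j^tU_j|\,dz=\int_\Omega\bar V_i|\delta_j^tU_j|\,dz+o(1).
\end{align*}
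By the symmetry of $B$, the terms of $G_i$ with $j\parallel i$ are thus compensated by the terms of $\tilde\nu_j$ with $i\parallel j$. With $\Phi_{lm}(t)=\int_\Omega V_m|\delta_l^tU_l|\,dz$, and using \eqref{AB} for the other terms,
\begin{align}\label{balance}
&\sum_i\int_\Omega\big(|G_i|-\tilde\nu_i|\delta_i^tu_i|\big)dz\leq\Delta(t)+o(1),\\
&\Delta(t):=\sum_{i,l,m\,;\ m\nparallel i,\ m\nparallel l}A^i_{lm}\big(\Phi_{lm}(\theta^i_{lm}t)-\Phi_{lm}(t)\big).\nonumber
\end{align}

\noindent\underline{Step II. Translations of $u$.}\\
Set $e_i=u_i-(f_{bi}\wedge\lambda)\circ z_i^+-I_i\mathcal Q_i(U,V)$ in $\Omega$, and $e_i=0$ outside. It is bounded by $c(\lambda^2+\Lambda)$. By \eqref{approx}, $\|e_i\|_i\leq\epsilon$ and $|v_i\cdot\nabla e_i|(\R^2)\leq2\epsilon$. On a characteristic, a function is bounded by the mean of its absolute value plus its variation. Moreover $\one_\Omega/(s_i^++s_i^-)$ is integrable by \eqref{fubini}, hence continuous under translations in $L^1$. Therefore
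\begin{align*}
\|e_i(\cdot+t\xi_i)\|_i\leq\int_\Omega\frac{|e_i(z+t\xi_i)|}{(s_i^++s_i^-)(z)}\,dz+2\epsilon=\int_\Omega\frac{|e_i|}{s_i^++s_i^-}\,dz+2\epsilon+o(1)\leq3\epsilon+o(1).
\end{align*}
Define $w_i=I_i(G_i-\tilde\nu_i\delta_i^tu_i)+\delta_i^te_i$ in $\Omega$. Its ingoing values have norm at most $4\epsilon+o(1)$ in $L^1(\gamma_i)$. Since $(f_{bi}\wedge\lambda)\circ z_i^+$ is a fixed integrable function, \eqref{translated} gives $\|w_i-\delta_i^tu_i\|_{L^1(\Omega)}=o(1)$. Along the $i$-characteristics,
\begin{align*}
v_i\cdot\nabla w_i+\tilde\nu_iw_i=G_i+\tilde\nu_i(w_i-\delta_i^tu_i)+v_i\cdot\nabla\delta_i^te_i .
\end{align*}
Here $\tilde\nu_i\leq c\lambda$, and the last term has mass at most $4\epsilon$. Let $N_i(z)$ be the integral of $\tilde\nu_i(z+sv_i)$ over $-s_i^+(z)<s<s_i^-(z)$. Lemma \ref{ode} and \eqref{balance} imply
\begin{align*}
\sum_i\|e^{-N_i}w_i\|_i\leq\Delta(t)+8p\epsilon+o(1).
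\end{align*}
Now $\int_\Omega N_i\,dz\leq c\|u\|_{L^1}\leq C_0$, where $C_0$ depends only on $\mathcal F$. So $|\{N_i>R\}|\leq C_0/R$ for $R>0$. Splitting $\Omega$ into this set and its complement,
\begin{align}\label{modulus}
\sum_i\|\delta_i^tu_i\|_{L^1(\R^2)}\leq ce^R\big(\Delta(t)+8p\epsilon+o(1)\big)+\Theta(R),
\end{align}
where
\begin{align*}
\Theta(R)=2\sum_i\ \sup_{F\in\mathcal F}\ \sup_{|E|\leq C_0/R}\int_E|F_i|\,dz .
\end{align*}
This function does not depend on $\epsilon$, $\lambda$, $\Lambda$, and tends to zero as $R\to+\infty$.

\medskip\noindent\underline{Step III. Averaging over scales.}\\
For $0<r<1$, let $\varpi_r$ be the probability measure $\frac{dt}{2|t|\,|\ln r|}$ on $\{r^2<|t|<r\}$. Its image under $t\mapsto\theta t$, $\theta\neq0$, differs from it by at most $2\big|\ln|\theta|\big|/|\ln r|$ in total variation. All the $\theta^i_{lm}$ in $\Delta$ are non-zero, and $0\leq\Phi_{lm}\leq\lambda^2|\Omega|$. Hence
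\begin{align*}
\Big|\int\Delta\,d\varpi_r\Big|\leq\frac{c\lambda^2}{|\ln r|}.
\end{align*}
Set $u_i^r(z)=\frac1r\int_0^r\int u_i(z+t\xi_i+sv_i)\,d\varpi_r(t)\,ds$. By \eqref{along} and \eqref{modulus}, there is $r$, depending on $R$, $\epsilon$, $\lambda$, $\Lambda$ but not on $u$, such that
\begin{align*}
\|F_i-u_i^r\|_{L^1(\Omega)}\leq ce^R\epsilon+\Theta(R).
\end{align*}
The $u_i^r$ are convolutions of a bounded set of $L^1(\Omega)$ with one integrable kernel. By the Kolmogorov-Riesz theorem, they form a relatively compact set in $L^1(\Omega)$. Taking first $R$ large and then $\epsilon$ small shows that $\mathcal F$ is totally bounded.
\cqfd

\begin{lemma}\label{truncated}
For $k\in\N^*$, there is a bounded non-negative solution $F^k$ to
\begin{align}\label{Fk}
v_i\cdot\nabla F_i^k=Q_i(F^k\wedge k)\ \text{ in }\Omega,\qquad F_i^k=f_{bi}\wedge k\ \text{ on }\partial\Omega_i^+ .
\end{align}
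\end{lemma}
\pf{Lemma \ref{truncated}}
The functions $F^{\alpha,k}$ belong to $\mathcal A(k,ck^2,0)$. By Proposition \ref{oscillations}, they converge in $L^1$ to some $F^k$ along a sequence $\alpha\to0$. Then $\mu_\alpha*(F^{\alpha,k}\wedge k)\to F^k\wedge k$ in $L^1$, and the mild form passes to the limit.
\cqfd

For a collision $\omega=(i,j;l,m)$, let $\zeta_q^\omega$ be $1$ if $q\in\{l,m\}$, $-1$ if $q\in\{i,j\}$, and $0$ otherwise. Then
\begin{align}\label{rates}
Q_q(F^k\wedge k)=\sum_\omega\zeta_q^\omega r_\omega^k,\qquad r_\omega^k=\tfrac12\Gamma_{ij}^{lm}(F_i^k\wedge k)(F_j^k\wedge k).
\end{align}
Choose orthonormal coordinates $z=(x,y)$ in which all velocities have a non-zero first component.

\begin{lemma}\label{apriori}
Let $h_q$ and $r_\omega$ be bounded non-negative functions on $\Omega$, with $r_\omega\leq\Gamma h_ih_j$ for $\omega=(i,j;l,m)$. Assume that, for finite signed measures $S_q$ on $\bar\Omega$,
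\begin{align}\label{system}
v_q\cdot\nabla h_q=\sum_\omega\zeta_q^\omega r_\omega+S_q\quad\text{in }\mathcal D'(\R^2),\qquad1\leq q\leq p.
\end{align}
Set $\mathcal S(t)=\sum_q|S_q|(\{x<t\})$. Then
\begin{align}
&\sum_q\int h_q(t,y)\,dy\leq c\,\mathcal S(t),\qquad\text{a.a. }t\in\R,\label{line}\\
&\sum_q\|h_q\one_{x<t}\|_q\leq c\big(\mathcal S(t)+\mathcal S(t)^2\big),\qquad t\leq+\infty.\label{sup}
\end{align}
\end{lemma}
\pf{Lemma \ref{apriori}}
By conservation of momentum, the tensor $T=\sum_qh_q\,v_q\otimes v_q$ has divergence $X=\sum_qv_qS_q$. So $\int T_{11}(t,y)\,dy=X_1(\{x<t\})$ for a.a. $t$, which proves \eqref{line}.

It is enough to prove \eqref{sup} for $t=+\infty$. Indeed, multiply $h_q$ by $1\wedge\frac{(t-x)^+}{\eta}$ and let $\eta\to0$. By \eqref{line}, the derivative of this cutoff produces a source of mass at most $c\,\mathcal S(t)$. Hence $h_q\one_{x<t}$ and $r_\omega\one_{x<t}$ satisfy the hypotheses with sources of total mass at most $c\,\mathcal S(t)$.

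Write $\mathcal S=\mathcal S(+\infty)$. Mollify $h$, $T$ and $X$ for a moment, and set $E(x,y)=\int_{-\infty}^yT_{11}(x,y')\,dy'$. Then $\partial_xE=-T_{12}+\int_{-\infty}^yX_1\,dy'$. Multiplying $\partial_xT_{12}+\partial_yT_{22}=X_2$ by $E$ and integrating by parts,
\begin{align*}
\int\det T\,dz=-\int EX_2\,dz-\int T_{12}(x,y)\int_{-\infty}^yX_1(x,y')\,dy'\,dz\leq c\,\mathcal S^2 ,
\end{align*}
because $E$ and $\int|T_{12}|\,dy$ are at most $c\,\mathcal S$ by \eqref{line}. Now $\det T=\sum_{i<j}\det(v_i,v_j)^2h_ih_j$. Removing the mollification, it follows that $\int r_\omega\,dz\leq c\,\mathcal S^2$ whenever $i\nparallel j$.

Next multiply \eqref{system} by $|v_q|^4$, sum over $q$ and integrate over $\R^2$. By Lemma \ref{structure}(b), the head-on collisions drop out, and the other collisions with $i\parallel j$ all have negative coefficients. Consequently,
\begin{align*}
\int r_\omega\,dz\leq c(\mathcal S+\mathcal S^2)\qquad\text{if $\omega$ is not head-on}.
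\end{align*}
Finally, let $P_q=\sum_{q'\parallel q}|v_{q'}|^2h_{q'}$. Then
\begin{align*}
v_q\cdot\nabla P_q=\sum_{q'\parallel q}(v_q\cdot v_{q'})\Big(\sum_\omega\zeta_{q'}^\omega r_\omega+S_{q'}\Big).
\end{align*}
For a head-on collision, $\sum_{q'\parallel q}\zeta^\omega_{q'}v_{q'}=0$. So $v_q\cdot\nabla P_q$ has mass at most $c(\mathcal S+\mathcal S^2)$, and \eqref{sup} follows from \eqref{norms}.
\cqfd

The mass outflow of $F^k$ equals its inflow. So Lemma \ref{apriori} applies to $F^k$ with $\mathcal S(+\infty)\leq2M$. Let $g_i^k(z)$ be the supremum of $\max_{j\parallel i}F_j^k$ on the $i$-characteristic through $z$. By \eqref{sup} and \eqref{norms},
\begin{align}\label{gbound}
\sum_i\|g_i^k\|_i\leq c(M+M^2).
\end{align}
For $\lambda>0$, set $\chi_i=\one_{\{g_i^k>\lambda\}}$. This function is constant on $i$-characteristics, and $\chi_i=\chi_j$ if $i\parallel j$. Define
\begin{align*}
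\tau_k(\lambda)=\sum_i\|\chi_ig_i^k\|_i,\qquad a_k(\lambda)=\sum_i\int_{\partial\Omega_i^+}\chi_i\,(\lambda+f_{bi}\wedge k)\,d\gamma_i .
\end{align*}
The function $\tau_k$ is non-increasing, and $a_k\leq2\tau_k\leq c_M$. For $\omega=(i,j;l,m)$, let $Y_\omega$ be the subset of $\Omega$ where $\chi_i$, $\chi_j$, $\chi_l$, $\chi_m$ are not all equal.

\begin{proposition}\label{tails}
There are $\kappa_*\geq1$ and $c_b$, independent of $k$, such that
\begin{align}
&\sum_\omega\int_{Y_\omega}r_\omega^k\,dz\leq c_M\tau_k(\lambda),\qquad\lambda>0,\label{mixed}\\
&\tau_k(\lambda)\leq c_b\,a_k(\lambda),\qquad\lambda\geq\kappa_* .\label{tail}
\end{align}
Moreover, $\tau^*(\lambda):=\sup_k\tau_k(\lambda)$ tends to zero as $\lambda\to+\infty$.
\end{proposition}
\pf{Proposition \ref{tails}}
The index $k$ is omitted. The functions $h_q=\chi_qF_q$ satisfy
\begin{align}\label{heavy}
v_q\cdot\nabla h_q=\sum_\omega\zeta_q^\omega\chi_qr_\omega\quad\text{in }\Omega .
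\end{align}
For $\omega=(i,j;l,m)$, set $\chi_\omega^-=\chi_i+\chi_j$ and $\chi_\omega^+=\chi_l+\chi_m$. Then $Y_\omega$ is the union of $\{\chi_\omega^+\neq\chi_\omega^-\}$ and $\{\chi_\omega^+=\chi_\omega^-=1\}$.

\medskip\noindent\underline{Step I. The mass balance.}\\
Consider a point where $\chi_\omega^+>\chi_\omega^-$. After possibly exchanging $i$ with $j$ and $l$ with $m$,
\begin{align*}
\chi_j=0,\qquad\chi_l=1,\qquad l\nparallel i .
\end{align*}
Indeed, if $\chi_\omega^-=0$, choose $l$ with $\chi_l=1$. Then $l\nparallel i$, since $\chi_l\neq\chi_i$. If $\chi_\omega^-=1$, choose $j$ with $\chi_j=0$. Then $\chi_l=\chi_m=1$, and by Lemma \ref{structure}(a) one of $v_l$, $v_m$ is not colinear with $v_i$. At such a point, $r_\omega\leq\Gamma\lambda g_i\chi_l$. By \eqref{product} and \eqref{gbound},
\begin{align*}
\int_{\chi_\omega^+>\chi_\omega^-}r_\omega\,dz\leq c_M\,\lambda\sum_q\|\chi_q\|_q\leq c_Ma(\lambda).
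\end{align*}
By \eqref{heavy}, the mass outflow of $h$ equals its inflow plus $\sum_\omega\int(\chi_\omega^+-\chi_\omega^-)r_\omega\,dz$. The inflow is at most $a(\lambda)$. Hence
\begin{align}\label{massbalance}
\sum_q\int_{\partial\Omega}h_q\,d\gamma_q+\sum_\omega\int_{\chi_\omega^+\neq\chi_\omega^-}r_\omega\,dz\leq c_Ma(\lambda).
\end{align}
Where $\chi_\omega^-=1$, necessarily $i\nparallel j$, and $r_\omega\leq\Gamma W$ with
\begin{align*}
W=\sum_{q\nparallel q'}h_q(1-\chi_{q'})g_{q'} .
\end{align*}
By \eqref{product}, $\int_\Omega W\,dz\leq c_M\tau(\lambda)$. Together with \eqref{massbalance}, this proves \eqref{mixed}.

\medskip\noindent\underline{Step II. The momentum balance.}\\
By \eqref{heavy}, $h$ satisfies \eqref{system} with the rates $\chi_i\chi_j\chi_l\chi_mr_\omega\leq\Gamma h_ih_j$ and the sources
\begin{align*}
S_q=\sum_\omega\zeta_q^\omega\chi_qr_\omega\one_{Y_\omega}\,dz+h_q\,v_q\cdot n\,d\sigma .
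\end{align*}
By Step I,
\begin{align*}
\mathcal S(t)\leq c_Ma(\lambda)+c\int_{x<t}W\,dz\leq c_M .
\end{align*}
So \eqref{sup} becomes linear, $\sum_q\|h_q\one_{x<t}\|_q\leq c_M\mathcal S(t)$. In particular, $\tau(\lambda)\leq c_M\mathcal S(+\infty)$. For $0<\kappa\leq\lambda$,
\begin{align*}
(1-\chi_q)g_q\leq\kappa+g_q\one_{\kappa<g_q\leq\lambda},\qquad\sum_q\|g_q\one_{\kappa<g_q\leq\lambda}\|_q=\tau(\kappa)-\tau(\lambda).
\end{align*}
Estimating the two resulting parts of $W$ by \eqref{line} and by \eqref{product} gives
\begin{align*}
\mathcal S(t)\leq c_Ma(\lambda)+c\kappa\int_{-\infty}^t\mathcal S(t')\,dt'+c_M\big(\tau(\kappa)-\tau(\lambda)\big)\mathcal S(t).
\end{align*}
Take $\epsilon_0=1/(2c_M)$, with the last constant $c_M$. The function $\mathcal S$ vanishes to the left of $\bar\Omega$ and is constant to its right. By Gronwall's lemma, with $C(\kappa)=c_Me^{c\kappa}$,
\begin{align}\label{implication}
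\kappa\leq\lambda\ \text{ and }\ \tau(\kappa)-\tau(\lambda)\leq\epsilon_0\quad\Longrightarrow\quad\tau(\lambda)\leq C(\kappa)\,a(\lambda).
\end{align}

\noindent\underline{Step III. The choice of levels.}\\
By \eqref{gbound}, $\int_0^\infty\sum_i\|\chi_i\|_i\,d\lambda\leq c_M$. So for every $L\geq2$, some $\lambda\in[L,L^2]$ satisfies $\lambda\sum_i\|\chi_i\|_i\leq c_M/\ln L$. Since $\|\chi_i\|_i$ is the $\gamma_i$-measure of $\{\chi_i=1\}\cap\partial\Omega_i^+$ and $f_{bi}$ is integrable, there is a function $\eta$, independent of $k$, such that
\begin{align}\label{level}
\lim_{L\to+\infty}\eta(L)=0,\qquad a(\lambda)\leq\eta(L)\ \text{ for some }\lambda\in[L,L^2].
\end{align}
Let $\kappa_0=2$. Given $\kappa_s$, choose $L_s\geq\kappa_s$ with $C(\kappa_s)\eta(L_s)\leq\epsilon_0$, and set $\kappa_{s+1}=L_s^2$. Fix an integer $N$ such that $N\epsilon_0$ exceeds the bound \eqref{gbound}. None of these choices depends on $k$.

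For each $k$, some $s<N$ satisfies $\tau(\kappa_s)-\tau(\kappa_{s+1})\leq\epsilon_0$. Apply \eqref{implication} with $\kappa=\kappa_s$ and the level $\lambda\in[L_s,L_s^2]$ from \eqref{level}. This gives $\tau(\kappa_N)\leq\tau(\lambda)\leq\epsilon_0$. So \eqref{implication} applies with $\kappa=\kappa_*:=\kappa_N$ and every $\lambda\geq\kappa_*$, which is \eqref{tail}. Finally, \eqref{tail} and \eqref{level} give $\tau^*(L^2)\leq c_b\,\eta(L)$ for $L\geq\kappa_*$.
\cqfd

\begin{lemma}\label{compact}
The sequence $(F^k)_{k\in\N^*}$ is relatively compact in $(L^1(\Omega))^p$.
\end{lemma}
\pf{Lemma \ref{compact}}
Set $u_i=(1-\chi_i)F_i^k$. Then $u_i\leq\lambda$ and $\|F_i^k-u_i\|_{L^1}\leq c\tau^*(\lambda)$, so $(F^k)$ is bounded and uniformly integrable. For $k\geq\lambda$, \eqref{rates} gives
\begin{align*}
v_q\cdot\nabla u_q-Q_q(u)=\sum_{\omega=(i,j;l,m)}\zeta_q^\omega r_\omega^k\big((1-\chi_q)-(1-\chi_i)(1-\chi_j)\big).
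\end{align*}
The term of index $\omega$ vanishes outside $Y_\omega$, so \eqref{mixed} applies. On $\partial\Omega_i^+$, $|u_i-f_{bi}\wedge\lambda|\leq\lambda\chi_i$. Hence $u\in\mathcal A(\lambda,\lambda,c_M\tau^*(\lambda))$ for large $\lambda$, with $\mu$ the Dirac mass. The lemma follows from Propositions \ref{tails} and \ref{oscillations}.
\cqfd

\section{The passage to the limit.}\label{S4}

Take a subsequence of $(F^k)$ converging to some $f$ in $L^1$ and almost everywhere.

\begin{lemma}\label{limit}
The function $f$ is a mild solution of \eqref{bvp}, with $\sum_i\|f_i\|_i\leq c(M+M^2)$, and it satisfies \eqref{laws}. For a subsequence, $F_i^k\to f_i$ uniformly on almost every $i$-characteristic.
\end{lemma}
\pf{Lemma \ref{limit}}
The functional
\begin{align*}
d_i(P)=\int_{\partial\Omega_i^+}\Big(1\wedge\int_0^{s_i^-(Z)}|P(Z+sv_i)|\,ds\Big)d\gamma_i(Z)
\end{align*}
is subadditive and bounded by $\|P\|_{L^1}$. Let $1\leq\lambda\leq\lambda'\leq k$. A monomial of $Q_i^\pm$ takes different values at $F^k\wedge\lambda'$ and $F^k\wedge\lambda$ only where one of its factors exceeds $\lambda$. If $\chi_i=0$ at such a point, then the point lies in $Y_\omega$ for the corresponding collision $\omega$, and the difference is at most $2r_\omega^k$. By \eqref{mixed},
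\begin{align}\label{cauchy}
d_i\big(Q_i^\pm(F^k\wedge\lambda')-Q_i^\pm(F^k\wedge\lambda)\big)\leq\|\chi_i\|_i+c_M\tau_k(\lambda)\leq c_M\tau^*(\lambda).
\end{align}
Let $k\to+\infty$, and then $\lambda'\to+\infty$ by monotone convergence. This gives
\begin{align*}
d_i\big(Q_i^\pm(f)-Q_i^\pm(f\wedge\lambda)\big)\leq c_M\tau^*(\lambda).
\end{align*}
Since $\tau^*(\lambda)\to0$, $Q_i^\pm(f)$ are integrable along almost all $i$-characteristics. For fixed $\lambda$, $Q_i^\pm(F^k\wedge\lambda)\to Q_i^\pm(f\wedge\lambda)$ in $L^1$. Using also \eqref{cauchy} with $\lambda'=k$, it follows that $d_i\big(Q_i^\pm(F^k\wedge k)-Q_i^\pm(f)\big)\to0$.

So for a subsequence, $Q_i(F^k\wedge k)\to Q_i(f)$ in $L^1$ of almost every $i$-characteristic. On these, $F_i^k$ converges uniformly to the right-hand side of \eqref{mild}. Hence $f$ is a mild solution. Its bound follows from \eqref{gbound} and Fatou's lemma. By Proposition \ref{tails}, $(g_i^k)_k$ is uniformly integrable for $\gamma_i$. Therefore $\|F_i^k-f_i\|_i\to0$, and \eqref{laws}, which holds for $F^k$, passes to the limit.
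\cqfd

\pf{Theorem \ref{main}(i)}
Fix $k$ and set $U=F^k\wedge k$. As $\eta\to0^+$,
\begin{align*}
\sum_iQ_i(U)\ln(U_i+\eta)=-\tfrac14D(U+\eta)+O(\eta|\ln\eta|)
\end{align*}
uniformly, since $Q_i(U+\eta)-Q_i(U)=O(\eta)$. Multiply \eqref{Fk} by $\ln(U_i+\eta)$, sum over $i$, integrate and let $\eta\to0$. With $H_k(x)=\int_1^x\ln(y\wedge k)\,dy$, Fatou's lemma gives
\begin{align*}
\sum_i\int_{\partial\Omega_i^-}H_k(F_i^k)\,d\gamma_i+\frac14\int_\Omega D(F^k\wedge k)\,dz\leq\sum_i\int_{\partial\Omega_i^+}H(f_{bi}\wedge k)\,d\gamma_i .
\end{align*}
Here $H_k\geq0$, $H_k=H$ on $[0,k]$, and $H(f_{bi}\wedge k)\leq H(f_{bi})$. A second use of Fatou's lemma proves \eqref{Hthm}.

Consider a collision $(i,j;l,m)$. By Lemma \ref{structure}(a), $i\nparallel m$ and $j\nparallel l$ after possibly exchanging $l$ with $m$. Since $(\sqrt a-\sqrt b)^2\leq\frac14(a-b)\ln\frac ab$,
\begin{align*}
f_if_j+f_lf_m=\big(\sqrt{f_if_j}-\sqrt{f_lf_m}\big)^2+2\sqrt{f_if_jf_lf_m}\leq cD(f)+f_if_m+f_jf_l .
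\end{align*}
This is integrable by \eqref{Hthm} and \eqref{product}, so $Q_i^\pm(f)\in L^1(\Omega)$.

Finally, integrating \eqref{tail} against $d\lambda/\lambda$ over $[\kappa_*,+\infty[$ gives
\begin{align*}
\sum_i\int_{\partial\Omega_i^+}g_i^k\ln^+\frac{g_i^k}{\kappa_*}\,d\gamma_i\leq c_b\sum_i\int_{\partial\Omega_i^+}\big(g_i^k+f_{bi}\ln^+g_i^k\big)d\gamma_i .
\end{align*}
By Young's inequality, $f_{bi}\ln^+g_i^k\leq H(f_{bi})+g_i^k$. So the right-hand side is bounded in $k$. Since $F_i^k\leq g_i^k$, Fatou's lemma shows that $H(f_i)\in L^1(\Omega)$.
\cqfd

\section{Bounded data and zero velocities.}\label{S5}

Let $\mathcal I$ be an equivalence class for $\parallel$, and $e$ a unit vector parallel to its velocities. Segments parallel to $e$ are parametrized by arc length.

\medskip
\pf{Theorem \ref{main}(ii)}
Let $N_k=\max_i\|F_i^k\|_{L^\infty}$, which is finite. With $U=F^k\wedge k$, set
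\begin{align*}
X=\sum_{i\in\mathcal I}F_i^k,\qquad\rho=\sum_{m\notin\mathcal I}F_m^k,\qquad L=\sum_{i,j\in\mathcal I}B_{ij}U_iU_j .
\end{align*}
It follows from \eqref{AB} that
\begin{align*}
\sum_{i\in\mathcal I}Q_i(U)\leq c\rho^2-L,\qquad|e\cdot\nabla X|\leq c(\rho X+\rho^2+L).
\end{align*}
Integrate the first inequality along a characteristic $\ell$ parallel to $e$. This bounds $\int_\ell L$ and the outgoing values of the $F_i^k$, $i\in\mathcal I$, by $c(\|f_b\|_{L^\infty}+\int_\ell\rho^2)$. The same bound then holds for $X$ at both ends of $\ell$. By \eqref{product}, $\int_\ell\rho\leq c_M$ for almost every $\ell$. The second inequality and Gronwall's lemma give
\begin{align*}
\sup_\ell X\leq c_M\Big(\|f_b\|_{L^\infty}+\int_\ell\rho^2\Big).
\end{align*}
Since $(F_m^k)^2\leq\lambda g_m^k+N_k\chi_mg_m^k$, \eqref{product} also gives $\int_\ell\rho^2\leq c_M\lambda+cN_k\tau^*(\lambda)$. This holds for every class, so that
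\begin{align*}
N_k\leq c_M\big(\|f_b\|_{L^\infty}+\lambda+N_k\tau^*(\lambda)\big).
\end{align*}
Choosing $\lambda$ with $c_M\tau^*(\lambda)\leq\frac12$ bounds $N_k$ independently of $k$.
\cqfd

\pf{Theorem \ref{main}(iii)}
By (ii), $f$ is bounded, and each $f_m$ is Lipschitz along almost all $m$-characteristics, with one constant. Fix a compact set $K\subset\Omega$. Constants $C$ may depend on $f$ and $K$. For small $h\in\R^2$, let $\ell$ be the intersection of $\Omega\cap(\Omega-h)$ with a line parallel to $e$ through some $z\in K$. Let $m\notin\mathcal I$ and $|h|\leq\eta$.

By convexity, the part of $\ell$ within distance $2\eta$ of $\partial\Omega$ has length at most $C\eta$. At the other points, $|\delta_hf_m|$ exceeds its mean over a segment of length $\eta$ in the direction $v_m$ by at most $C\eta$. So for almost all $\ell$,
\begin{align*}
\int_\ell|\delta_hf_m|\leq C\eta+C\eta^{-1}\|\delta_hf_m\|_{L^1}.
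\end{align*}
Hence these integrals tend to zero with $h$, uniformly in $\ell$. Set $w=\delta_hf$, $\bar f=f+\frac12w$ and $\tilde\nu_i=\sum_jB_{ij}\bar f_j$. For $i\in\mathcal I$,
\begin{align*}
v_i\cdot\nabla w_i+\tilde\nu_iw_i=\sum_{l\in\mathcal I,\,m\notin\mathcal I}A^i_{lm}\bar f_mw_l-\sum_{j\in\mathcal I}B_{ij}\bar f_iw_j+o(1)\quad\text{in }L^1(\ell).
\end{align*}
By \eqref{AB}, the absolute values of the two sums add up, over $i\in\mathcal I$, to at most $\sum_{i\in\mathcal I}\tilde\nu_i|w_i|$. Apply Lemma \ref{ode} on $\ell$ in the direction $v_i$, multiply by $|v_i|$ and sum over $i\in\mathcal I$. Estimating $w_i$ at the ingoing end of $\ell$ by \eqref{mild}, we obtain
\begin{align*}
\sum_{i\in\mathcal I}\sup_\ell|w_i|\leq C\sum_{i\in\mathcal I}\big(|\delta_h(f_{bi}\circ z_i^+)(z)|+|\delta_hs_i^+(z)|\big)+o(1).
\end{align*}
The function $s_i^+$ is concave in $\Omega$, hence continuous there. So $\|\delta_hf\|_{L^\infty(K)}\to0$ as $h\to0$, for every $K$. The mollifications of $f$ therefore converge locally uniformly, and $f$ has a continuous representative. Both sides of \eqref{mild} are then continuous in $\Omega$, so they agree everywhere. This completes the proof of Theorem \ref{main}.
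\cqfd

\pf{Proposition \ref{rest}}
Index the densities by their velocities. For the set $\{0,1\}^2$, every component of $Q(f)$ is a non-zero multiple of $f_{(1,0)}f_{(0,1)}-f_{(0,0)}f_{(1,1)}$. This expression vanishes by the equation for the zero velocity. Then \eqref{mild} gives $f_{(1,0)}=f_{(0,1)}=1$ and $f_{(1,1)}=0$. So the expression equals $1$, a contradiction.

For the set $\{-1,0,1\}^2$, take $\varphi=1$ and $\psi=|v|^2-1$ in \eqref{laws}. It shows that the four velocities $(\pm1,\pm1)$ have no outflow. For a mild solution, $f_i\exp(I_i\nu_i(f))$ is non-decreasing along almost every $i$-characteristic, and $\nu_i(f)$ is integrable there. Hence these four densities vanish, whereas $f_{(1,0)}$ and $f_{(0,1)}$ are positive a.e. The zero velocity interacts only with $(\pm1,\pm1)$. So its loss term vanishes and its gain term is positive, again a contradiction.
\cqfd

\begin{thebibliography}{99}

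\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, {\it Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AN2} L. Arkeryd, A. Nouri, {\it Stationary solutions to the two-dimensional Broadwell model}, Doc. Math. 25 (2020), 2023--2048.

\bibitem{AN1} L. Arkeryd, A. Nouri, {\it On stationary solutions to normal, coplanar discrete Boltzmann equation models}, Commun. Math. Sci. 18 (2020), 2215--2234.

\bibitem{AN3} L. Arkeryd, A. Nouri, {\it Discrete velocity Boltzmann equations in the plane: stationary solutions}, Anal. PDE 16 (2023), 1869--1884; arXiv:2112.08640.

\bibitem{BJ} F. Ben Belgacem, P.-E. Jabin, {\it Compactness for nonlinear continuity equations}, J. Funct. Anal. 264 (2013), 139--168.

\bibitem{Bo} J.-M. Bony, {\it Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace}, Journ\'ees \'Equations aux d\'eriv\'ees partielles, 1987.

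\bibitem{CIS} C. Cercignani, R. Illner, M. Shinbrot, {\it A boundary value problem for the two dimensional Broadwell model}, Commun. Math. Phys. 114 (1988), 687--698.

\bibitem{PI} T. P\l atkowski, R. Illner, {\it Discrete velocity models of the Boltzmann equation: a survey on the mathematical aspects of the theory}, SIAM Review 30 (1988), 213--255.

\bibitem{Se} D. Serre, {\it Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{SA} K. T. S. Sobah, A. S. d'Almeida, {\it Global-in-time existence and uniqueness of classical solutions to the unsteady initial-boundary value problem for the four-velocity planar Broadwell model in a rectangular domain}, preprint, arXiv:2603.18269.

\bibitem{T} L. Tartar, {\it From hyperbolic systems to kinetic theory. A personalized quest}, Springer, 2008.

\end{thebibliography}

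\end{document}
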